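\documentclass{ws-ijmpa}
\usepackage{amsmath}
\usepackage{slashed}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\Ps}{\slashed{P}}

\begin{document}

\title{BYPASSING THE AXIAL ANOMALIES\\ IN ARBITRARILY STRONG GAUGE FIELDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quark loops with pseudoscalar meson vertices reproduce the axial anomalies when the external fields are weak and slowly varying on the scale of the quark mass $M$. The gluon fields behind the $\eta'$ mass are neither. We prove the equivalence for smooth localized gauge fields of any strength and size. Let $I$ be the Yang--Mills action in instanton units. The loop with one pseudoscalar vertex, summed over all numbers of gluons, has $L^1$ norm at most $I$, and this bound is sharp. It differs from the anomaly density by the divergence of a gauge-invariant current of $L^1$ norm at most $5I/M$, and the power of $M$ is optimal. We also bound the difference between the Wess--Zumino--Witten action and the sum of the triangle, box and all higher graphs. Only the meson field has to be soft. Dressed quarks, the $\eta$--$\eta'$ complex and the strong CP problem are briefly discussed.
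\end{abstract}

\ccode{PACS numbers: 11.30.Rd, 12.38.Lg, 12.39.Fe, 14.40.-n}

\section{Introduction}

The decay $\pi^0\to\gamma\gamma$, the transition $\gamma\to\pi^+\pi^0\pi^-$ and the large $\eta'$ mass all go back to the axial anomaly \cite{ABJ}. The first two can be calculated without any ambiguous graph. One attaches the pions to a loop of quarks of mass $M$ by pseudoscalar (P) vertices, as Steinberger did \cite{Steinberger}. In the soft limit, the finite triangle and box graphs then give the amplitudes of the Wess--Zumino--Witten (WZW) action \cite{WZW}. This remains true for the dressed quarks of the Dyson--Schwinger (DS) approach \cite{DS}.

Kekez, Klabu\v{c}ar and Scadron (KKS) \cite{KKS} advocated this P-coupling method and conjectured that it also generates the gluon anomaly term. They left this as a speculation, since graphs with arbitrarily many gluons are equally important. The need for infinitely many lines is stressed in current DS work as well \cite{Ye}.

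The question can be posed for each gauge field separately. We work in Euclidean space, with Hermitian $N\times N$ potentials $A_\mu$ which include the coupling constants and may contain both gluons and photons. We put $P_\mu=-i\partial_\mu-A_\mu$, $[P_\mu,P_\nu]=iF_{\mu\nu}$ and $\tilde F_{\mu\nu}=\frac12\epsilon_{\mu\nu\rho\sigma}F_{\rho\sigma}$. The anomaly density, the topological charge and the action in instanton units are
\begin{equation}
q=\frac{\tr F_{\mu\nu}\tilde F_{\mu\nu}}{16\pi^2}\,,\qquad
Q=\int q\,,\qquad
I=\int\frac{\tr F_{\mu\nu}F_{\mu\nu}}{16\pi^2}\,.
\end{equation}
We consider {\it regular} fields: $A_\mu$ is smooth and bounded with all its derivatives, while $F_{\mu\nu}$ and all its derivatives are $O(|x|^{-4})$. Every field that extends smoothly to the four-sphere is regular in a suitable gauge, whatever its charge and strength. The sum of the loops with one P vertex and any number of vector vertices is
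\begin{equation}
\rho_M(x)=M\tr\gamma_5S(x,x)\,,\qquad S=(i\Ps+M)^{-1}\,.
\end{equation}

The integrated relation $\int\rho_M=Q$ is a form of the index theorem \cite{BCL,HLM}. For self-dual fields, $S$ can be reduced to a scalar propagator \cite{BrownLee}. For general fields, the local relation $\rho_M=q+O(1/M^2)$ comes from the heavy-quark expansion \cite{FPG}. The WZW action and its corrections similarly come from the derivative expansion \cite{DHF,Salcedo,NLO}. Both expansions are asymptotic, and both require $F\ll M^2$ and gradients much smaller than $M$. An instanton of radius $1/3$ fm has a central field of about $1.4~{\rm GeV}^2$, more than ten times the squared constituent mass. We know of no earlier estimate that is uniform in the strength and size of the field.

In this paper we derive three such estimates. First, for every regular field and every $M>0$,
\begin{equation}
\int|\rho_M|\le I\,.
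\label{A}
\end{equation}
The full quark loop thus obeys the same Bogomolny bound as $q$ itself. For SU(3) gluons, equality holds precisely for self-dual and anti-self-dual fields.

Second, there is a gauge-invariant current $J_\mu$ such that
\begin{equation}
\rho_M=q+\partial_\mu J_\mu\,,\qquad \int|J|\le\frac{5I}{M}\,.
\label{B}
\end{equation}
For a meson of momentum $p$, the loop and the anomaly therefore differ by at most $5I|p|/M$, however hard or numerous the gluons are.

Third, let $U(x)$ be a smooth unitary $N\times N$ meson field, equal to $1$ outside a bounded region and deformable to $1$ through such fields. Its P coupling is given by
\begin{equation}
D_U=i\Ps+MU^{\gamma_5}\,,\qquad U^{\gamma_5}=U\Pi_++U^\dagger\Pi_-\,,\qquad
\Pi_\pm=\tfrac12(1\pm\gamma_5)\,.
\end{equation}
The phase $\Gamma_P$ of $\det D_U$ sums the anomalous parts of the triangle, the box and all higher graphs. Define
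\begin{gather}
b_\mu=\tfrac12U^\dagger[P_\mu,U]\,,\qquad b_0=\max_x\|\slashed b(x)\|\,,\nonumber\\
{\cal E}=b_0\Big(I+\int|b|^4\Big)+\int\big(|\nabla b|^{5/2}+|\nabla\nabla b|^{5/3}\big)\,,
\end{gather}
where $\nabla$ is the covariant derivative of the potential $A-b$. We show that for every $M>b_0$, modulo $2\pi$,
\begin{equation}
|\Gamma_P-\Gamma_{\rm WZW}|\le c\,\frac{\cal E}{b_0}\,{\rm artanh}\,\frac{b_0}{M}
\le\frac{c\,{\cal E}}{M-b_0}\,.
\label{C}
\end{equation}
Here and below, $c$ denotes constants depending only on $N$. For color-singlet mesons, the condition $M>b_0$ does not involve the gluon field at all.

Equations (\ref{A}) and (\ref{B}) are derived in Sec.~\ref{one}, where they are also extended to dressed quarks. Equation (\ref{C}) is derived in Sec.~\ref{many}. Section \ref{gluon} concerns the $\eta$--$\eta'$ complex and the strong CP problem, and Sec.~\ref{summary} contains the conclusions.

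\section{Quark Loops with One Pseudoscalar Vertex}
\label{one}

\subsection{Conventions and rules for traces}

The Dirac matrices are Hermitian, $\gamma_5=-\gamma_1\gamma_2\gamma_3\gamma_4$, and $\tr_D$ is the Dirac trace, which is always taken first. Then
\begin{gather}
\Ps^2=P^2+V\,,\qquad V=\tfrac i2\gamma_\mu\gamma_\nu F_{\mu\nu}\,,\nonumber\\
\tr_DV^2=2F_{\mu\nu}F_{\mu\nu}\,,\qquad \tr_D\gamma_5V^2=2F_{\mu\nu}\tilde F_{\mu\nu}\,.
\end{gather}
With $s=M^2$, we introduce $G=(P^2+s)^{-1}$ and $R=(\Ps^2+s)^{-1}$, so that $S=(M-i\Ps)R$. The resolvent identity gives
\begin{equation}
\Delta\equiv R-G=-RVG=-GVR=-GVG+T\,,\qquad T=GVRVG\ge0\,.
\label{res}
\end{equation}
No expansion in the field has been made here.

All these operators are pseudodifferential. We say that an operator has order $k$ and weight $j$ if the derivatives $\partial_x^\alpha\partial_p^\beta$ of its symbol are $O((1+|x|)^{-4j}(1+|p|)^{k-|\beta|})$. The resolvents have order $-2$ and weight $0$ \cite{Beals}, each explicit $F$ has weight $1$, and orders and weights add in products. The field-dependent constants of this calculus only justify the manipulations and do not enter the estimates.

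An operator $O$ of order below $-4$ has a continuous kernel, and we write $\langle O\rangle=\tr O(x,x)$. The derivation $\delta_\mu O=i[O,x_\mu]$ acts on symbols as $\partial/\partial p_\mu$. Hence, for any matrix function $a(x)$,
\begin{align}
\langle[P_\mu,O]\rangle&=-i\partial_\mu\langle O\rangle &&\mbox{if $O$ has order below $-4$,}
\label{rule1}\\
\langle a\,\delta_\mu O\rangle&=0 &&\mbox{if $O$ has order below $-3$.}
\label{rule2}
\end{align}
We use the Schatten norms $\|O\|_p^p=\Tr|O|^p$ and their H\"older and interpolation inequalities \cite{Simon}. Free Lorentz indices in $\|\cdot\|_2^2$ are summed. We also use the diamagnetic inequality \cite{HSU}, by which the matrix norm of $G(x,y)$ is at most the free scalar propagator $g(x-y)$. The free integrals needed are
\begin{equation}
\int\frac{d^4p}{(2\pi)^4}\frac1{(p^2+s)^3}=\frac1{32\pi^2s}\,,\qquad
\int\frac{d^4p}{(2\pi)^4}\frac1{(p^2+s)^4}=\frac1{96\pi^2s^2}\,.
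\label{free}
\end{equation}

\subsection{The sharp bound on the loop}

Since $\tr_D\gamma_5=\tr_D\gamma_5V=0$, Eq.~(\ref{res}) gives $\rho_M=s\langle\gamma_5T\rangle$. The operator $T$ has order $-6$ and weight $2$, is positive, and commutes with $\gamma_5$. Therefore
\begin{equation}
\int|\rho_M|\le Z(s)\equiv s\Tr T\,.
\label{Z}
\end{equation}
As $s\to\infty$ at a fixed field, only the leading symbol $V^2/(p^2+s)^3$ of $T$ survives. By Eq.~(\ref{free}), $\rho_M\to q$ in $L^1$ and $Z\to I$. To prove Eq.~(\ref{A}), it is thus enough to show that $Z$ never decreases.

To this end, we treat a constant scalar mass $P_5$ and a constant pseudoscalar mass $P_6$ as two more momenta. This six-dimensional notation is familiar from extended supersymmetry \cite{BSS}. With $a=1,\dots,6$,
\begin{equation}
{\cal D}=i\Ps+P_5+i\gamma_5P_6=\Gamma_aP_a\,,\qquad \Gamma_a=(i\gamma_\mu,1,i\gamma_5)\,.
\end{equation}
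Now $s=P_5^2+P_6^2$, $G=(P_aP_a)^{-1}$ and ${\cal D}^{-1}={\cal D}^\dagger R$. Every Dirac matrix $\Lambda$ satisfies the Fierz identity
\begin{equation}
\Gamma_a\Lambda\Gamma_a=-\Gamma_a\tr_D(\Gamma_a\Lambda)\,.
\label{fierz}
\end{equation}
Indeed, both sides equal $-4\Lambda$ for $\Lambda=1$, equal $4\Lambda$ for $\Lambda=\gamma_\mu$ or $\gamma_5$, and vanish for the other ten basis matrices.

Let $\delta_5$ and $\delta_6$ be the derivatives with respect to $P_5$ and $P_6$, and define
\begin{equation}
\Sigma_a=\tfrac14\tr_D(\Gamma_a{\cal D}^{-1})\,,\qquad
Y_a=\tfrac12\{P_a,G\}\,,\qquad X_a=\Sigma_a-Y_a\,.
\end{equation}
Clearly $P_a\Sigma_a=\Sigma_aP_a=1$. From $\delta_a{\cal D}^{-1}=-{\cal D}^{-1}\Gamma_a{\cal D}^{-1}$ and Eq.~(\ref{fierz}) we get the closed equation
\begin{equation}
\delta_a\Sigma_a=4\Sigma_a\Sigma_a\,.
\label{riccati}
\end{equation}
Put $H=P_aGP_a$. Then $P_aX_a=X_aP_a=\frac12(1-H)$ and $\delta_aG=-2GP_aG$, so that
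\begin{align}
\delta_aY_a&=6G-\{H,G\}\,,\nonumber\\
4Y_aY_a&=G+\{H,G\}+P_aG^2P_a\,,\\
4\{Y_a,X_a\}&=4G-2\{H,G\}+2[P_a,[G,X_a]]\,.\nonumber
\end{align}
When these are inserted in Eq.~(\ref{riccati}), $H$ cancels. Using $P_aG^2P_a-G=-\frac12[P_a,[P_a,G^2]]$, we arrive at
\begin{equation}
\delta_aX_a=4X_aX_a+\Big[P_\mu\,,\,2[G,X_\mu]-\tfrac12[P_\mu,G^2]\Big]\,.
\label{identity}
\end{equation}

The components of $X_a$ follow from Eq.~(\ref{res}). In terms of the positive operators $t_\pm=\frac12\tr_D\Pi_\pm T$, they are
\begin{align}
X_\mu&=\tfrac i2[P_\nu,GF_{\mu\nu}G]+\tfrac18\tr_D\gamma_\mu\{\Ps,T\}\,,\nonumber\\
X_5&=\tfrac12P_5(t_++t_-)-\tfrac i2P_6(t_+-t_-)\,,\\
X_6&=\tfrac12P_6(t_++t_-)+\tfrac i2P_5(t_+-t_-)\,.\nonumber
\end{align}
Consequently,
\begin{equation}
\delta_5X_5+\delta_6X_6=\partial_s[s(t_++t_-)]\,,\qquad X_5^2+X_6^2=\tfrac s2\{t_+,t_-\}\,.
\end{equation}

We now integrate the diagonal of Eq.~(\ref{identity}) over spacetime. The operator $X_\mu$ is Hermitian, of order $-4$ and weight $1$, so $\delta_\mu X_\mu$ drops out by Eq.~(\ref{rule2}). By Eq.~(\ref{rule1}), the last term is the divergence of a current which is $O(|x|^{-4})$, so it drops out too. Since $\Tr T=2\Tr(t_++t_-)$, what remains is
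\begin{equation}
\frac{dZ}{ds}=8\Tr X_\mu X_\mu+8s\Tr t_+t_-\ \ge\ 0\,.
\label{mono}
\end{equation}
This proves Eq.~(\ref{A}). It also gives an estimate that we will use repeatedly:
\begin{equation}
\|\Ps\Delta\|_2^2+s\|\Delta\|_2^2=\Tr T\le I/s\,.
\label{Tbound}
\end{equation}

[As a check, take a constant Abelian field, for which $V$ has eigenvalues $\pm f_+$ and $\pm f_-$. To fourth order, the two terms in Eq.~(\ref{mono}) are $1/60$ and $1/40$ times $f_+^2f_-^2/(\pi^2s^3)$ per unit volume. Their sum matches the coefficient $1/24$ obtained from the Landau-level heat kernels.]

Self-dual and anti-self-dual fields have $I=|Q|=|\int\rho_M|$, so they saturate Eq.~(\ref{A}) for every $M$. Conversely, equality at one mass forces $\Tr t_+t_-=0$ at all larger masses, so that the ranges of $t_+$ and $t_-$ are orthogonal. Let $F^\pm$ be the part of definite duality that acts on chirality $\pm$. The kernel of $t_\pm$ consists of the functions annihilated by all $F^\pm_{\mu\nu}G$. Hence $F^+_{\mu\nu}G^2F^-_{\rho\sigma}=0$, and inverting the Laplace transform gives
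\begin{equation}
F^+_{\mu\nu}(x)\,e^{-\tau P^2}(x,y)\,F^-_{\rho\sigma}(y)=0\,.
\end{equation}
The middle matrix is invertible for small $\tau$, and a nonzero traceless Hermitian $3\times3$ matrix has rank at least two. For SU(3), either $F^+$ or $F^-$ must then vanish identically.

\subsection{Propagators with straight Wilson lines}

Next we compare the exact propagators with free ones multiplied by the straight Wilson line $W(x,y)$. This is the Fock--Schwinger construction, also used in magnetic perturbation theory \cite{Schwinger}. We write $[f]$ for the operator with kernel $f(u)W(x,y)$, where $u=x-y$.

Up to a sign and unitary transport factors, $P_\lambda W$ is $\int_0^1dt\,t\,u_\kappa F_{\kappa\lambda}(y+tu)$. In particular, $u_\lambda P_\lambda W=0$. Let $E_\lambda$ have the kernel $g(u)P_\lambda W(x,y)$. We apply Minkowski's inequality in $y$ at fixed $u$, and then average over the directions of $u$. This gives
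\begin{equation}
\|E_\lambda\|_2^2\le\frac14\cdot\frac14\cdot16\pi^2I\int u^2g(u)^2\,d^4u=\frac{I}{12s}\,,
\label{E}
\end{equation}
because the last integral equals $1/(12\pi^2s)$ by Eq.~(\ref{free}).

We have $P_\lambda[g]=[-i\partial_\lambda g]+E_\lambda$. As $\partial_\lambda g$ is parallel to $u_\lambda$, a second derivative yields $(P^2+s)[g]=1+P_\lambda E_\lambda$. Therefore
\begin{equation}
G=[g]-GP_\lambda E_\lambda\,,\qquad
P_\nu G=[-i\partial_\nu g]+(\delta_{\nu\lambda}-P_\nu GP_\lambda)E_\lambda\,.
\label{param}
\end{equation}
The block operator $P_\nu GP_\lambda$ lies between $0$ and $1$, and $[-i\partial_\nu g]$ is Hermitian. Subtracting from the second relation its adjoint, we find
\begin{equation}
\|C_\nu\|_2^2\le\frac{I}{3s}\,,\qquad C_\nu\equiv[P_\nu,G]\,.
\label{Cbound}
\end{equation}

The row operator $GP_\lambda$ has norm at most $1/(2M)$. By Eq.~(\ref{param}), $(M-i\Ps)G$ then differs from $S_W\equiv[(M-\slashed\partial)g]$ by an operator of squared Hilbert--Schmidt norm at most $5I/(12s)$. The rest of $S$ is $(M-i\Ps)\Delta$, which is controlled by Eq.~(\ref{Tbound}). Thus
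\begin{equation}
\|S-S_W\|_2\le2\sqrt I/M\,.
\label{SW}
\end{equation}

\subsection{The difference between the loop and the anomaly}
\label{difference}

As in Ref.~\refcite{BCL}, we differentiate the loop with respect to the mass. We have $\partial_s(sR)=\Ps^2R^2$ and $\tr_D\gamma_5\Ps^2R^2=\frac12[P_\mu,\tr_D\gamma_5\gamma_\mu\Ps R^2]$. The inner trace has order $-5$, so Eq.~(\ref{rule1}) gives
\begin{equation}
\partial_s\rho_M=-\partial_\mu j_\mu\,,\qquad j_\mu=\tfrac i2\langle\gamma_5\gamma_\mu\Ps R^2\rangle\,.
\label{cont}
\end{equation}
The current $j_\mu$ is real and gauge invariant. To bound it, take smooth Hermitian matrices $a_\mu(x)$ of compact support with $\|\slashed a(x)\|\le1$. They also obey $a_\mu a_\mu=\frac14\tr_D\slashed a^2\le1$. We will show that
\begin{equation}
\big|\Tr\gamma_5\slashed a\Ps R^2\big|\le
\Big(\frac32+\frac1{\sqrt3}+2\sqrt2\Big)\frac{I}{M^3}\le\frac{5I}{M^3}\,.
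\label{key}
\end{equation}

By Eq.~(\ref{res}),
\begin{equation}
R^2=G^2-(G^2VG+GVG^2)+(GT+TG+\Delta^2)\,.
\label{R2}
\end{equation}
The first term does not survive the Dirac trace. For the last three, we use Eq.~(\ref{Tbound}), the form $T=-\Delta VG$, and two elementary bounds. One is $\|\Ps G\|\le1/M$, which follows from $\|\Ps\psi\|^2\le4\sum_\mu\|P_\mu\psi\|^2$. The other is the diamagnetic estimate $\|VG^2\|_2^2\le I/(3s^2)$. They give
\begin{align}
\|\Ps GT\|_1&\le\|\Ps G\|\Tr T\le I/M^3\,,\nonumber\\
\|\Ps TG\|_1&\le\|\Ps\Delta\|_2\|VG^2\|_2\le I/(\sqrt3M^3)\,,\label{quad}\\
\|\Ps\Delta^2\|_1&\le\|\Ps\Delta\|_2\|\Delta\|_2\le I/(2M^3)\,.\nonumber
\end{align}

The middle term of Eq.~(\ref{R2}) has only one explicit field strength, so a second one must be extracted. Since $\tr_D\gamma_5\gamma_\mu\gamma_\nu V=-4i\tilde F_{\mu\nu}$, its contribution has modulus $4|L|$, where
\begin{equation}
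L=\Tr a_\mu P_\nu\big(G^2\tilde F_{\mu\nu}G+G\tilde F_{\mu\nu}G^2\big)\,.
\end{equation}
Equation (\ref{rule2}), applied to $G\tilde F_{\mu\nu}G$, states that
\begin{equation}
\Tr a_\mu\big(GP_\nu G\tilde F_{\mu\nu}G+G\tilde F_{\mu\nu}GP_\nu G\big)=0\,.
\end{equation}
We subtract this from $L$ and use the Bianchi identity $[P_\nu,\tilde F_{\mu\nu}]=0$. The result is
\begin{equation}
L=\Tr C_\nu\big(G\tilde F_{\mu\nu}Ga_\mu+\tilde F_{\mu\nu}G^2a_\mu+Ga_\mu G\tilde F_{\mu\nu}\big)\,.
\label{L}
\end{equation}
The kernel of each operator in the bracket is dominated by the one in which $G$ is free, $a_\mu$ is omitted and $\tilde F_{\mu\nu}$ is replaced by $(\tr F_{\mu\nu}F_{\mu\nu})^{1/2}$. By Eq.~(\ref{free}) and the Schwarz inequality in momentum space, each has squared Hilbert--Schmidt norm at most $I/(6s^2)$. With Eq.~(\ref{Cbound}), this gives
\begin{equation}
4|L|\le12\Big(\frac{I}{3s}\Big)^{1/2}\Big(\frac{I}{6s^2}\Big)^{1/2}=\frac{2\sqrt2\,I}{M^3}\,.
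\end{equation}
Adding Eq.~(\ref{quad}) proves Eq.~(\ref{key}).

It follows that $\int|j|\le\frac52Is^{-3/2}$. We integrate Eq.~(\ref{cont}) from $M^2$ to infinity, where $\rho_M\to q$. This proves Eq.~(\ref{B}), in the sense of distributions, with $J_\mu=\int_{M^2}^\infty j_\mu\,ds$. It also recovers $\int\rho_M=Q$.

The heavy-quark expansion suggests an error of order $1/M^2$, but no bound in terms of $I$ can have that power. Take a weak Abelian field and $M=1$. To second order, the Fourier transform of $\rho_M-q$ is, at first order in $p$, proportional to
\begin{equation}
p_\rho\int d^4k\,[h(k)-1]\,\epsilon_{\mu\nu\rho\sigma}k_\mu\hat A_\nu(k)\hat A_\sigma(-k)\,,
\end{equation}
where the triangle form factor is
\begin{equation}
h(k)=\frac2{\pi^2}\int\frac{d^4l}{(l^2+1)^2\,[(l+k)^2+1]}\,.
\end{equation}
H\"older's inequality gives $h(k)<1$ for $k\ne0$. For a sufficiently weak, circularly polarized wave packet, $\rho_M-q$ therefore has a nonzero dipole moment $d$. At mass $M$, the field $MA_\mu(Mx)$ has the same action and gives the dipole moment $d/M$. Hence $\int|J|\ge|d|/M$.

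\subsection{Dressed quarks}

A gauge-covariant version of the chiral-limit DS quark has the inverse propagator $i\Ps{\cal A}(\Ps^2)+{\cal B}(\Ps^2)$. Its leading Goldstone vertex for a meson field $\theta(x)$ is $\frac i2\gamma_5\{\theta,{\cal B}(\Ps^2)\}$. The loop density becomes $\rho=\langle\gamma_5f(\Ps^2)\rangle$. We take the usual type of parametrization by simple poles $-z_k$, possibly complex, off the spacelike axis:
\begin{equation}
f(\lambda)\equiv\frac{{\cal B}^2}{\lambda{\cal A}^2+{\cal B}^2}=\sum_k\frac{w_kz_k}{\lambda+z_k}\,,
\qquad\sum_kw_k=f(0)=1\,.
\end{equation}

A resolvent at complex $s=z$ equals the one at $|z|$ times a commuting factor of norm at most $\kappa=1/\cos(\frac12\arg z)$. Each resolvent thus costs one factor $\kappa$ in Eqs.~(\ref{Z}), (\ref{Cbound}), (\ref{quad}) and (\ref{L}), where $C_\nu=-G[P_\nu,P^2]G$ counts as two. The only exception is the last operator in Eq.~(\ref{L}). There we insert $G_z=G_{|z|}+(|z|-z)G_zG_{|z|}$ for the second resolvent, which costs $3\kappa^2$ instead of $\kappa^2$. The constant in Eq.~(\ref{key}) then stays below $7\kappa^4$. Integrating Eq.~(\ref{cont}) along the ray through each $z_k$, we obtain $\rho=q+\partial_\mu J_\mu$ with
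\begin{equation}
\int|\rho|\le I\sum_k|w_k|\kappa_k^3\,,\qquad
\int|J|\le7I\sum_k\frac{|w_k|\kappa_k^4}{|z_k|^{1/2}}\,.
\label{dressed}
\end{equation}
The dressing changes the constants, but not the coefficient of the anomaly.

\section{Quark Loops with Any Number of Pseudoscalar Vertices}
\label{many}

In this section we derive Eq.~(\ref{C}). The operator $K=M(U^{\gamma_5}-1)S$ has $\|K\|_5<\infty$. The graphs with five or more insertions of $K$ are therefore summed by the regularized Fredholm determinant $\det_5(1+K)$ \cite{Simon}.

The remaining graphs contribute to the phase through their $\epsilon$-tensor parts, which are the parts odd in $\gamma_5$. Such a term contains at least two powers of $M$. At most one index of the tensor is contracted with the loop momentum, so three must come from potentials or derivatives. The integrand thus falls like $|p|^{-5}$, and $\Gamma_P$ is unambiguous.

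From the literature we take only the limit at fixed fields \cite{DHF,Salcedo}:
\begin{equation}
\lim_{M\to\infty}\Gamma_P=\Gamma_{\rm WZW}\pmod{2\pi}\,,
\label{limit}
\end{equation}
where $\Gamma_{\rm WZW}$ is the vector-gauged WZW action that vanishes at $U=1$. For $U=e^{i\theta(x)}$ it is $\int\theta q$. Our task is to bound $\partial\Gamma_P/\partial M$.

We use the standard rotation from pseudoscalar to axial coupling \cite{MM}. With $P'=P+b$, $S'=(i\Ps'+M)^{-1}$ and $B=i\gamma_5\slashed b$,
\begin{equation}
D_U=(U\Pi_++\Pi_-)\,(S'^{-1}+B)\,(\Pi_++U^\dagger\Pi_-)\,.
\end{equation}
Since $\|BS'\|\le b_0/M$, the determinant has no zeros for $M>b_0$. The quantity $i\,\partial\Gamma_P/\partial M$ is the $\epsilon$-tensor part of $\Tr D_U^{-1}U^{\gamma_5}$, and hence
\begin{equation}
i\,\frac{\partial\Gamma_P}{\partial M}=-\sum_{n\ {\rm odd}}{\cal T}_n\,,\qquad
{\cal T}_n=\Tr\,(BS')^nS'\,.
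\label{series}
\end{equation}
The cyclic permutations used here could fail only by a surface term in the loop momentum. That would be a local polynomial of dimension at most three, and no such polynomial contains an $\epsilon$ tensor.

The potential of $P'$ is regular, and its field strength and action satisfy
\begin{equation}
F'_{\mu\nu}=\tfrac12(F_{\mu\nu}+U^\dagger F_{\mu\nu}U)+i[b_\mu,b_\nu]\,,\qquad b_0I'\le c\,{\cal E}\,.
\end{equation}
Below, the Wilson lines and $S_W$ refer to this potential. We choose units in which $M=1$, so that $b_0<1$.

For $n=1$, the Dirac trace leaves ${\cal T}_1=2\Tr\gamma_5\slashed b\Ps'R'^2$. Equation (\ref{key}) gives
\begin{equation}
|{\cal T}_1|\le10\,b_0I'\le c\,{\cal E}\,.
\label{T1}
\end{equation}

For larger $n$ we need Schatten norms. The kernel of $S_W$ is bounded by $c|u|^{-3}e^{-|u|/2}$. Consider its piece with $r\le|u|<2r$, multiplied on either side by $B$. The operator norm is at most $c\,r\,e^{-r/2}\|b\|_{L^\infty}$, and the Hilbert--Schmidt norm is at most $c\,r^{-1}e^{-r/2}\|b\|_{L^2}$. By interpolation, the $p$-norm is at most $c\,r^{1-4/p}e^{-r/2}\|b\|_{L^p}$, which can be summed over $r=2^k$ when $p>4$.

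The difference $S'-S_W$ has operator norm at most $c$, so Eq.~(\ref{SW}) implies $\|S'-S_W\|_p^p\le cI'$. If $\hat S$ stands for either $S'$ or $S_W$, we conclude that
\begin{equation}
\|B\hat S\|_p^p+\|\hat SB\|_p^p\le c\Big(\int|b|^p+b_0^pI'\Big)\le c\,b_0^{p-5}{\cal E}\,,\qquad p=5,6\,.
\label{Sp}
\end{equation}
The case $p=5$ immediately gives
\begin{equation}
|{\cal T}_n|\le c\,b_0^{n-5}{\cal E}\,,\qquad n\ge5\,.
\label{Tn}
\end{equation}

It remains to treat $n=3$. We replace its four propagators by $S_W$, one at a time. Each difference contains one factor $S'-S_W$, and each of the three vertices can be paired with an adjacent one of the other three propagators. H\"older's inequality with exponents $(2,6,6,6)$ bounds the difference by $c\sqrt{I'}\sqrt{b_0{\cal E}}\le c\,{\cal E}$. With $x_i=x+u_i$, the remaining trace is
\begin{multline}
\int d^{12}u\;{\cal K}_{\mu\nu\lambda}(u)\int d^4x\,\tr\big[b_\mu(x)W(x,x_1)\,b_\nu(x_1)W(x_1,x_2)\\
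\times b_\lambda(x_2)W(x_2,x_3)W(x_3,x)\big]\,.
\end{multline}
Here ${\cal K}$ is the Dirac trace of three axial vertices and four free propagators. Its most singular term contains seven matrices $\gamma_\mu$ and vanishes. In the other terms, at least one propagator behaves only like $|u|^{-2}$. By Young's inequality, ${\cal K}$ is therefore integrable, and by exponential decay so are all its moments.

We reroute the lines $W(x_1,x_2)$ and $W(x_2,x_3)$ through $x$. By the non-Abelian Stokes formula, each line changes by at most the integral of $|F'|$ over a triangle. As a function of $x$, this change has $L^2$ norm at most $c|u|^2\sqrt{I'}$. The error is thus at most $c\sqrt{I'}\,\|b\|_{L^6}^3\le c\,{\cal E}$. The $x$ integral has now become $\Phi_{\mu\nu\lambda}(1)$, where
\begin{gather}
\Phi_{\mu\nu\lambda}(t)=\int\tr\big(b_\mu\,b_\nu^{tu_1}\,b_\lambda^{tu_2}\big)\,,\nonumber\\
b^v(x)=W(x,x+v)\,b(x+v)\,W(x+v,x)\,.
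\end{gather}
Since $db^{tv}/dt=(v\cdot\nabla b)^{tv}$, H\"older's inequality gives
\begin{equation}
|\Phi''(t)|\le c|u|^2\Big(\|b\|_{L^5}^2\|\nabla\nabla b\|_{L^{5/3}}
+\|b\|_{L^5}\|\nabla b\|_{L^{5/2}}^2\Big)\le c|u|^2{\cal E}\,.
\end{equation}

The first two Taylor terms do not contribute. The term $\Phi(0)$ multiplies $\int{\cal K}_{\mu\nu\lambda}$, which is an invariant tensor of rank three and so is zero. The term $\Phi'(0)$ involves the first moments of ${\cal K}$, which are invariant pseudotensors and hence multiples of $\epsilon_{\mu\nu\lambda\sigma}$. By cyclicity, it reduces to the integral of $\epsilon_{\mu\nu\lambda\sigma}\partial_\sigma\tr b_\mu b_\nu b_\lambda$, which also vanishes. Hence $|{\cal T}_3|\le c\,{\cal E}$.

We insert this bound and Eqs.~(\ref{T1}) and (\ref{Tn}) in Eq.~(\ref{series}), and restore the units:
\begin{equation}
\Big|\frac{\partial\Gamma_P}{\partial M}\Big|\le\frac{c\,{\cal E}}{M^2-b_0^2}\,.
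\end{equation}
Integration from $M$ to infinity, together with Eq.~(\ref{limit}), proves Eq.~(\ref{C}).

The condition $b_0<M$ is the natural one. For $U=e^{i\theta}$ it reads $|\partial\theta|<2M$. At the limiting slope $\theta=2Mx_1$, with $A=0$, the rotated Dirac operator at $P'=0$ is the singular matrix $M(1+i\gamma_5\gamma_1)$. The quark gap closes exactly there.

\section{Consequences for the Gluon Anomaly}
\label{gluon}

Equations (\ref{B}) and (\ref{dressed}) prove, for every regular gluon field, the KKS conjecture that the P-coupled graphs generate the anomaly term. They also show that these graphs lead to the usual topological picture. The relations recalled in this section are not new.

\subsection{Annihilation graphs and the $\eta$--$\eta'$ complex}

A canonically normalized $\bar qq$ pseudoscalar $\varphi_i$ of flavor $i$ couples to the loop through $\theta_i=\sqrt2\,\varphi_i/f_i$. The annihilation graphs are the correlation of two such loops. Consider any ensemble of regular gluon fields occupying a four-volume $\Omega$, in which $Q$ has mean zero and variance $\chi\Omega$. At zero momentum each loop equals $Q$, whatever the mass or dressing of the quark. The anomalous mass matrix is therefore
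\begin{equation}
(\hat M_A^2)_{ij}=\frac{2\chi}{f_if_j}\,.
\end{equation}
This is the rank-one matrix used by KKS, with annihilation strength $\beta=2\chi/f_\pi^2$ and flavor-breaking factor $f_\pi/f_{s\bar s}$. It agrees with the Witten--Veneziano relation \cite{WV} and with Ref.~\refcite{FKS}. Fields with $Q=0$, including the decaying fields of ordinary perturbation theory, contribute nothing at zero momentum.

\subsection{The strong CP problem}

KKS associated their conjecture with the proposal \cite{Banerjee} that a phase in the quark mass is unobservable. However, a mass $Me^{i\alpha\gamma_5}$ is a constant P-coupled field, and
\begin{equation}
\frac{\partial}{\partial\alpha}\ln\det\big(i\Ps+Me^{i\alpha\gamma_5}\big)=i\int\rho_M=iQ\,.
\end{equation}
If the finite loop is taken at face value, as the method prescribes, the phase acts exactly like a $\Theta$ term. This is the standard conclusion \cite{Fujikawa}. The P-coupling method thus does not remove the strong CP problem.

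\section{Summary/Discussion}
\label{summary}

We have shown that the equivalence of P coupling and the axial anomalies does not require weak or slowly varying gauge fields. The loop with one P vertex obeys the sharp bound (\ref{A}). It equals the anomaly up to the error (\ref{B}), whose power of $M$ is optimal. The sum of all P-coupled graphs equals the WZW action up to the error (\ref{C}), for all meson gradients below the one at which the quark gap can close. For color-singlet mesons, the gluon field enters these errors only through its action, and only linearly.

The constant $5$ in Eq.~(\ref{B}) is not claimed to be optimal, and we have not evaluated the constant in Eq.~(\ref{C}). The results hold for each smooth configuration of finite action in the regular class. We have not constructed the functional integral over gluon fields or calculated $\chi$, so the numerical value of the $\eta'$ mass still requires this dynamical input.

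\end{document}
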